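# Apples, lemons and similarities: a short proof of the Bolker condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Webber and Quinto proved that the Radon transforms over the seven-dimensional families of apple and lemon surfaces are elliptic Fourier integral operators of order −2 satisfying the Bolker condition. We give one short proof for both transforms, with no determinants and no case distinctions. The families are invariant under translations, rotations and dilations. Hence, on the canonical relation, the data covector determines $\xi$, $x\times\xi$ and $x\cdot\xi$, and these determine $x$. The same argument gives the Bolker condition for every smooth similarity-invariant family of submanifolds of $\mathbb R^n$.

## 1. The theorem

Let
$$M=\{y=(s,t,c,\ell)\in\mathbb R\times\mathbb R\times\mathbb R^3\times\mathbb{RP}^2:\ s>t^2\}.$$
Given $y\in M$ and $x\in\mathbb R^3$, let $\rho$ be the distance from $x$ to the axis $c+\ell$. Let $z=(x-c)\cdot\omega$, where $\omega$ is either unit vector spanning $\ell$. Put
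$$\Psi(y,x)=(\rho-t)^2+z^2-s,\qquad S_y=\{x:\Psi(y,x)=0\}.$$

The surface $S_y$ is an *apple* (the outer part of a spindle torus) if $t>0$, a *lemon* (the inner part) if $t<0$, and a sphere if $t=0$. It meets its axis exactly at the two *tips* $c\pm\sqrt{s-t^2}\,\omega$. In Compton scattering tomography the tips are the source and the detector. Define
$$Rf(y)=\int_{S_y}f\,dA .$$

**Theorem 1.** *Let $X\subset\mathbb R^3$ and $Y\subset M$ be open sets such that no $S_y$ with $y\in Y$ has a tip in $X$. Then $R:\mathcal E'(X)\to\mathcal D'(Y)$ is an elliptic Fourier integral operator of order $-2$. The left projection $\Pi_L:C\to T^*Y$ of its canonical relation is an embedding. In particular it is an injective immersion, so the Bolker condition holds.*

Take $X$ to be the open unit ball, and let $Y$ consist of all $y$ with tips outside $\overline X$ and with $t>0$, respectively $t<0$. Then $R$ is the apple, respectively lemon, transform of Webber and Quinto [1], whose parameter $t$ is our $|t|$. Theorem 1 becomes their main result [1, Theorems 3.2–3.5].

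### Previous work

The only earlier proof of the seven-parameter theorem that I know is the one in [1]. It writes $\Pi_L$ in Euler-angle charts and studies its $14\times10$ Jacobian. One minor is evaluated using Sylvester's determinant identity and a trace expansion. For apples this minor vanishes on the cylinder $\rho=t$, where a second minor is needed. Injectivity is proved separately, again in two cases, and lemons are treated in a further argument.

Bolker criteria are also known for surfaces of revolution with a fixed axis direction and with centres on a plane [2], a cylinder [3] or a generalized cylinder [4]. These concern smaller families, and for apples the Bolker condition can fail when the axis direction is fixed [1, Corollary 3.6].

The treatment of Radon transforms as Fourier integral operators is due to Guillemin and Sternberg [5]; see also Quinto [6] and the recent survey [7]. Step 1 below is their standard argument. A signed parameter covering both apples and lemons appears in [3].

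### What is new

The new part is the proof of the Bolker condition, Steps 2 and 3 below. It obtains a smooth left inverse of $\Pi_L$ from symmetry alone. This gives injectivity and immersion at once, for both surfaces, without computing $\Pi_L$ or any second derivative of $\Psi$.

The identity (3) that we use is the classical conservation of the moment map; see [8] for moment maps. I have not seen it used to prove this theorem or the generalization in Section 3. No result of [1] is used.

### Conventions

We need only the simplest Fourier integral operators (FIOs). Let $\psi\in C^\infty(Y\times X)$ be real, and suppose that $d_y\psi\ne0$ and $d_x\psi\neq0$ on $Z=\{\psi=0\}$. Then $\sigma\psi$ is a nondegenerate phase function with one frequency variable $\sigma$. If $a(y,x)$ is smooth and nowhere zero, the operator with kernel
$$\int_{\mathbb R}e^{i\sigma\psi(y,x)}a(y,x)\,d\sigma=2\pi a\,\delta(\psi)$$
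is by definition an elliptic FIO of order $\frac12-\frac14(\dim X+\dim Y)$. Its canonical relation is
$$C=\{(y,\eta;x,\xi):\ (y,x)\in Z,\ \ \eta=\sigma\,d_y\psi,\ \ \xi=-\sigma\,d_x\psi,\ \ \sigma\ne0\},\tag{1}$$
and $\Pi_L(y,\eta;x,\xi)=(y,\eta)$. Up to the sign of $\xi$, the set $C$ is the conormal bundle of $Z$ minus its zero section, so it is an embedded submanifold.

We use two textbook facts. Such an operator extends continuously to a map $\mathcal E'(X)\to\mathcal D'(Y)$ [9, §1.4]. Surface measure on $\{\psi(y,\cdot)=0\}$ is $|\nabla_x\psi|\,\delta(\psi)$ [10, §6.1].

## 2. Proof of Theorem 1

**Step 1: $R$ is an elliptic FIO.** The function $\Psi$ is continuous on $Y\times X$ and smooth on the open subset $U=\{\rho>0\}$. Its zero set $Z\subset Y\times X$ lies in $U$, because $X$ contains no tips. Since $\nabla_x\rho$ and $\nabla_xz$ are orthonormal, on $Z$ we have
$$\partial_s\Psi=-1,\qquad |\nabla_x\Psi|^2=4(\rho-t)^2+4z^2=4s>0.\tag{2}$$

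To get a phase that is also smooth on the axis, choose a smooth $\chi:Y\times X\to[0,1]$, supported in $U$ and equal to $1$ near the closed set $Z$. Put $\psi=\chi\Psi+(1-\chi)\operatorname{sgn}\Psi$. This function is smooth, vanishes exactly on $Z$, and equals $\Psi$ near $Z$. The kernel of $R$ is
$$|\nabla_x\psi|\,\delta(\psi)=2\sqrt s\,\delta(\psi)=\int_{\mathbb R}e^{i\sigma\psi}\,\frac{\sqrt s}{\pi}\,d\sigma .$$
By (2), $R$ is an elliptic FIO of order $\frac12-\frac{3+7}4=-2$, and $\xi\ne0$ on its canonical relation (1).

**Step 2: the covector $(y,\eta)$ determines $\xi$, $x\times\xi$ and $x\cdot\xi$.** A similarity $gx=\lambda Qx+b$, with $\lambda>0$, $Q\in SO(3)$ and $b\in\mathbb R^3$, acts smoothly on $M$ by
$$g(s,t,c,\ell)=(\lambda^2s,\ \lambda t,\ gc,\ Q\ell).$$
It multiplies all lengths by $\lambda$, so $\Psi(gy,gx)=\lambda^2\Psi(y,x)$.

Let $g_\tau$ be a one-parameter group of similarities, with velocity fields $V$ on $\mathbb R^3$ and $\widetilde V$ on $M$. If $(y,x)\in Z$, then $\Psi(g_\tau y,g_\tau x)=0$ for all $\tau$. Differentiating at $\tau=0$ gives $d_y\Psi(\widetilde V)+d_x\Psi(V)=0$. By (1), this says
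$$\eta\big(\widetilde V(y)\big)=\xi\cdot V(x)\qquad\text{on }C.\tag{3}$$
The left side is a smooth function of $(y,\eta)\in T^*Y$ alone.

Apply (3) to the translations $V=e_i$, the rotations $V=e_i\times x$ $(i=1,2,3)$, and the dilation $V=x$. The left sides are the components of smooth maps $P,L:T^*Y\to\mathbb R^3$ and $D:T^*Y\to\mathbb R$ satisfying
$$P(y,\eta)=\xi,\qquad L(y,\eta)=x\times\xi,\qquad D(y,\eta)=x\cdot\xi\qquad\text{on }C.$$

**Step 3: these determine $x$.** Since $\xi\times(x\times\xi)=|\xi|^2x-(x\cdot\xi)\,\xi$, on $C$ we have
$$\boxed{\ x=\frac{DP+P\times L}{|P|^2},\qquad \xi=P.\ }\tag{4}$$
The right sides define a smooth map $F$ on the open set $\{P\neq0\}\subset T^*Y$, which contains $\Pi_L(C)$. Thus $(y,\eta)\mapsto(y,\eta;F(y,\eta))$ is a smooth left inverse of $\Pi_L$. It follows that $\Pi_L$ is injective, that its differential is injective by the chain rule, and that its inverse on $\Pi_L(C)$ is continuous. So $\Pi_L$ is an embedding. ∎

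This completes the proof of the main theorem. The remaining sections are complements.

## 3. The shape of the surfaces is irrelevant

**Theorem 2.** *Let the group of orientation-preserving similarities of $\mathbb R^n$ act smoothly on a manifold $M$. Let $Z\subset M\times\mathbb R^n$ be an embedded submanifold, of any positive codimension, that is invariant under the diagonal action and whose projection to $M$ is a submersion. Put*
$$C=\{(y,\eta;x,\xi):\ (y,\eta;x,-\xi)\in N^*Z\setminus0\}.$$
*Then $\eta\neq0$ and $\xi\ne0$ on $C$, and $\Pi_L:C\to T^*M$ is an embedding. The same conclusions hold for every open subset of $Z$.*

*Proof.* Suppose $\xi=0$ at a point of $C$. Then $\eta$ annihilates the projection of $T_{(y,x)}Z$, which is all of $T_yM$. So $\eta=0$ as well, which is excluded. Hence $\xi\neq0$ on $C$.

By invariance, each field $(\widetilde V,V)$ is tangent to $Z$, so (3) holds. Apply it to $V=e_i$, $V=x_ie_j-x_je_i$ and $V=x$. This gives smooth functions $P_i$, $L_{ij}$, $D$ on $T^*M$, linear in $\eta$, which on $C$ equal $\xi_i$, $x_i\xi_j-x_j\xi_i$ and $x\cdot\xi$ respectively. In particular $\eta\neq0$ on $C$, and
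$$x_i=\frac{DP_i+\sum_jL_{ij}P_j}{|P|^2},\qquad \xi_i=P_i .$$
Conclude as in Step 3. Finally, the restriction of an embedding to an open subset is an embedding. ∎

None of the three kinds of symmetry can be omitted from the hypothesis.

* **Dilations.** The unit spheres $|x-c|^2=1$ form a family invariant under rigid motions. The pairs $(x,\sigma)$ and $(2c-x,-\sigma)$ give the same $\eta$.
* **Translations.** The spheres $|x|^2=s$ form a family invariant under rotations and dilations about the origin. Here $\eta=-\sigma\,ds$ does not depend on $x$.
* **Rotations.** The apples with vertical axis form a family invariant under translations and dilations. It violates the Bolker condition, as shown next.

## 4. The restricted families

For completeness we also recover the results of [1] on subfamilies with vertical axis, again by exhibiting left inverses. Fix $\omega=e_3$ and write $x=c+\rho e+ze_3$, where $e$ is a horizontal unit vector. Then
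$$d_y\Psi=-ds-2(\rho-t)\,dt-2\big((\rho-t)e+ze_3\big)\cdot dc.\tag{5}$$
We write $\eta_s,\eta_t,\eta_c$ for the components of $\eta=\sigma\,d_y\Psi$. As in Step 3, the Bolker condition follows once $x$ and $\sigma$ are expressed as smooth functions of $(y,\eta)$.

**Five parameters $(s,t,c)$** [1, Corollary 3.6]. Step 1 applies with $\dim Y=5$. By (5),
$$\sigma=-\eta_s,\qquad \rho-t=\frac{\eta_t}{2\eta_s},\qquad (\rho-t)e+ze_3=\frac{\eta_c}{2\eta_s}.$$
For lemons $\rho-t>0$, so these equations give $\sigma,\rho,z,e$ smoothly. Hence the Bolker condition holds.

For apples, (5) is constant along the circle $\rho=t$, $z=\sqrt s$. So the Bolker condition fails whenever one of these circles meets $X$. This happens for the unit ball: take $t>1$ and let the circle pass through the origin. The whole axis, including the tips, then misses the closed ball.

**Three parameters $(t,c)$** [1, Theorems 4.2 and 4.3]. Now let $c\in\mathbb R^2\times\{0\}$ and $s=t^2+1$, with either $t>0$ or $t<0$. (The coordinate used in [1] is $p=4t^2$.) The tips lie in the planes $z=\pm1$, and (5) becomes
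$$d_y\Psi=-2\rho\,dt-2(\rho-t)\,e\cdot dc .$$
If $X$ avoids those planes, Step 1 applies with $\partial_t\Psi=-2\rho\ne0$ in place of $\partial_s\Psi=-1$. It gives an elliptic FIO of order $\frac12-\frac64=-1$.

Fix $\varepsilon\in\{1,-1\}$, and consider the part of $C$ where $z>0$ and $\varepsilon(\rho-t)>0$. There the vector $w=\eta_c/\eta_t=(1-t/\rho)\,e$ is nonzero, and $1-\varepsilon|w|=t/\rho\neq0$. Therefore
$$e=\frac{\varepsilon w}{|w|},\qquad \rho=\frac{t}{1-\varepsilon|w|},\qquad z=\sqrt{1+2t\rho-\rho^2},\qquad \sigma=-\frac{\eta_t}{2\rho},$$
and $\Pi_L$ is an embedding on this part of $C$.

For lemons in $\{0<z<1\}$, the choice $\varepsilon=1$ covers all of $C$. For apples in $\{z>1\}$, the hypothesis in [1] is $u>2$, where $u=(\rho^2+z^2-1)/\rho^2$. On $Z$ we have $u=2t/\rho$, so this is exactly the case $\varepsilon=-1$.
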